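\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\title[Mixing rank-one actions of the Heisenberg group]
{A short construction of mixing rank-one actions of the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of Danilenko's theorem that $H_3(\R)$ has a
rank-one action which is mixing of all orders. The correlation functions of the
action are uniform limits of those of finitely dependent random packings, so one
estimate covers all orders and all directions. The same construction shows that
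the restriction to the center is simple and commutes only with the action. The
proof applies to every non-trivial simply connected nilpotent Lie group.
\end{abstract}

\maketitle

\section{Introduction}

The following problem is posed in \cite{Da2} as a refinement of a question of
Rudolph.

\begin{problem}
Describe the amenable locally compact second countable groups that have a free
mixing action of rank one.
\end{problem}

A measure preserving action $T=(T_g)_{g\in G}$ of such a group on a standard
probability space $(X,\mu)$ is said to be
\begin{itemize}
\item[---] \emph{mixing of all orders} if, given measurable sets $A_1,\dots,A_k$
and $\epsilon>0$, there is a compact $K\subset G$ such that
\[
|\mu(T_{g_1}^{-1}A_1\cap\dots\cap T_{g_k}^{-1}A_k)-\mu(A_1)\cdots\mu(A_k)|<\epsilon
\]
whenever $g_ig_j^{-1}\notin K$ for all $i\ne j$;\footnote{Equivalently, use
$T_{g_i}A_i$ and $g_i^{-1}g_j\notin K$. The definition printed in \cite{Da2}
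combines $T_{g_i}A_i$ with $g_ig_j^{-1}\notin K$. This must be a misprint, because
$\mu(T_gA\cap T_{gh}B)$ does not depend on $g$, while $ghg^{-1}$ may be unbounded.}
\item[---] \emph{of rank one} along a F{\o}lner sequence $(F_n)$ if there are
measurable sets $X_n\subset X$ and maps $f_n:X_n\to F_n$ such that
$T_gf_n^{-1}(H)=f_n^{-1}(gH)$ whenever $H$ and $gH$ are Borel subsets of $F_n$,
and every measurable set is a limit in measure of sets $f_n^{-1}(H_n)$.
\end{itemize}
It is a standard fact that rank one forces zero entropy.

Mixing rank-one actions are known for $\Z$ \cite{Or,Ad}, for
$\R^{d_1}\times\Z^{d_2}$ \cite{DaSi} and for direct sums of finite groups
\cite{Da1}, among others. We are concerned with the Heisenberg group $H_3(\R)$ of
upper unitriangular real $3\times3$ matrices. Its center is a one-parameter
subgroup $\{c(t)\mid t\in\R\}$. Our purpose is to reprove the following result.

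\begin{theorem}[Danilenko \cite{Da2}]\label{A}
The group $H_3(\R)$ has a free probability preserving action $T$ which is of rank
one (hence of zero entropy) and mixing of all orders.
\end{theorem}

The proof in \cite{Da2} has four stages. Mixing is first established along a
special central sequence. It is extended to the whole center by a case analysis,
and then to the whole group by a joining argument of Ryzhikov. Finally a
modification of the construction is indicated for higher orders. The scheme for
the center is used again in \cite{DaSo}.

We replace these stages with one comparison. Along with the $n$-th tower we
construct a stationary \emph{finitely dependent} random packing $\Omega_n$ of the
group by copies of this tower. Such a packing is trivially mixing of all orders.
The next tower is a typical large sample of $\Omega_n$. Its copies are packed
again and then shifted independently along the center, which gives
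$\Omega_{n+1}$. The correlations of $\Omega_n$ and $\Omega_{n+1}$ are close
\emph{uniformly over the group} (Lemma~\ref{compare}), so mixing of all orders
passes to the limit. Apart from textbook measure theory, the proof uses only
Hoeffding's inequality and the Mecke formula for Poisson processes. It does not
use any theorem that derives multiple mixing from mixing, such as \cite{Ry1} or
the recent \cite{OA}.

Several ingredients are borrowed. Random shifts of towers are Ornstein's idea
\cite{Or}, adapted to groups by del Junco \cite{dJ}. Uniform approximation of
correlations underlies the metric of Alpern and Tikhonov on mixing actions
\cite{Al,Ti}. The work closest in spirit to ours is that of Bashtanov
\cite{Ba1,Ba2}, who proved that conjugacy classes of mixing $\Z^d$-actions are
dense in this metric, and that generic mixing has rank one. Lemma~\ref{pack} is a
variant of Mat\'ern's hard-core thinning \cite{Ma}; Poisson coverings of amenable
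groups appear in \cite{Li}. The coloring device in Lemma~\ref{sample} is standard
\cite{Ja}.

The second main theorem of \cite{Da2} concerns joinings. A \emph{$k$-fold
self-joining} of an action is a measure on $X^k$ which has all marginals $\mu$
and is invariant under the diagonal action. The \emph{centralizer} $C(\cdot)$
consists of the automorphisms of $(X,\mu)$ that commute with the action. An
ergodic action is \emph{simple} if each ergodic 2-fold self-joining is either
$\mu\times\mu$ or the graph measure of an element of the centralizer, and $\mu^k$
is the only pairwise independent $k$-fold self-joining for each $k$. A simple
action that contains its centralizer has \emph{minimal self-joinings} (MSJ).

\begin{theorem}[Danilenko \cite{Da2}]\label{B}
The action in Theorem~\ref{A} can be chosen so that
\begin{itemize}
\item[(i)] the flow $(T_{c(t)})_{t\in\R}$ is simple, with centralizer
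$\{T_g\mid g\in H_3(\R)\}$;
\item[(ii)] the transformation $T_{c(1)}$ is simple, with the same centralizer;
\item[(iii)] $T$ has MSJ.
\end{itemize}
\end{theorem}

This needs no change in the construction and no further estimates.

Sections~1 and~2 fix notation for the group and for $(C,F)$-actions.
Theorem~\ref{A} is proved in Section~3 and Theorem~\ref{B} in Section~4. In
Section~5 both are extended to simply connected nilpotent Lie groups.

\section{The Heisenberg group and its boxes}

We identify $G:=H_3(\R)$ with $\R^3$, the product being
\[
(s_1,s_2,s_3)(t_1,t_2,t_3)=(s_1+t_1,\ s_2+t_2,\ s_3+t_3+s_1t_2).
\]
Let $e$ be the unit, $c(t):=(0,0,t)$ and $z:=c(1)$. Lebesgue measure $\lambda$ is
invariant under left translations, right translations and inversion. Distances
are taken in a fixed right-invariant Riemannian metric, so bounded sets are
relatively compact. A \emph{box} is a set
\[
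B_N:=[-N,N)^2\times[-N^2,N^2),\qquad N=1,2,\dots.
\]
We need three properties of boxes.
\begin{itemize}
\item[(B1)] $\lambda(B_N)=8N^4$.
\item[(B2)] $G=\bigsqcup_{\gamma\in\Gamma}B_N\gamma$, where
$\Gamma:=2N\Z\times2N\Z\times2N^2\Z$.
\item[(B3)] For each bounded $K\subset G$ there is an integer $L\geq 1$ such that
$z^jKB_N\subset B_{N+L}$ for all $N$ and all $|j|\le N$.
\end{itemize}
For (B2), solve $g=t\gamma$ with $t\in B_N$, $\gamma\in\Gamma$ one coordinate at a
time. For (B3), let $A$ bound the coordinates of the points of $K$. The
coordinates of the points of $z^jKB_N$ are then bounded by $N+A$, $N+A$ and
$N^2+AN+A+N$, so any $L\ge A+1$ works.

Two consequences follow from (B1) and (B3). First, for each bounded $K$,
\begin{equation}\label{folner}
\lambda(\{f\in B_N\mid Kf\subset B_N\})/\lambda(B_N)\to1,
\end{equation}
since this set contains $B_{N-L}$. In particular the boxes form a F{\o}lner
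sequence. Second, for fixed $\eta>0$, the box $B_N$ has an $\eta$-net of size
$O(N^4)$. Indeed, if $V$ is the open ball of radius $\eta/2$ about $e$, then the
balls $Vg$ about the points of an $\eta$-separated subset of $B_N$ are disjoint,
have equal measure and lie in $VB_N$.

\section{The $(C,F)$-construction}

Let $F$ be a box. A set $C\subset G$ is an \emph{$F$-packing} if the \emph{tiles}
$Fc$, $c\in C$, are pairwise disjoint. Given $u:G\to[0,1]$ vanishing off $F$, we
copy it to all tiles:
\[
(u*C)(g):=\sum_{c\in C}u(gc^{-1}).
\]
At most one term is non-zero, so the sum is a supremum. Hence $u*C$ takes values
in $[0,1]$, and it is $n$-Lipschitz if $u$ is.

We recall the construction of an action from a sequence of packings
\cite{dJ,Da2}. Let $F_1,F_2,\dots$ be boxes with $\lambda(F_n)\to\infty$, and let
$C_{n+1}$ be a finite $F_n$-packing such that
\begin{equation}\label{CF}
F_nC_{n+1}\subset F_{n+1},\qquad
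\prod_n\frac{\lambda(F_{n+1})}{\lambda(F_nC_{n+1})}<\infty .
\end{equation}
Give $X_n:=F_n\times C_{n+1}\times C_{n+2}\times\cdots$ the product of
$\lambda/(\#C_2\cdots\#C_n)$ and the uniform probabilities on the sets $C_m$. The
map $(f,c_{n+1},c_{n+2},\dots)\mapsto(fc_{n+1},c_{n+2},\dots)$ is a measure
preserving embedding of $X_n$ in $X_{n+1}$. By \eqref{CF} the union
$X:=\bigcup_nX_n$ has finite measure, which we normalize to a probability $\mu$.
The first coordinate $f_n:X_n\to F_n$ is uniformly distributed on $F_n$, and
$\mu(X_n)\to1$.

If $Kf_n(x)\subset F_n$ for some $n$, then the same holds for all larger $n$. By
\eqref{folner}, almost every $x$ has this property for every bounded $K$. On this
conull set we define $T_gx$ by replacing $f_n(x)$ with $gf_n(x)$ for any large
$n$. This is a free measure preserving action, and
\begin{equation}\label{tower}
f_n(T_gx)=gf_n(x)\quad\text{whenever }x\in X_n\text{ and }gf_n(x)\in F_n.
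\end{equation}
The $\sigma$-algebras generated by the maps $f_n$ increase to the Borel
$\sigma$-algebra. Thus $T$ has rank one along $(F_n)$.

Let $\U_n$ be the set of $n$-Lipschitz functions $G\to[0,1]$ vanishing off $F_n$.
Then $\U_n*C_{n+1}\subset\U_{n+1}$. Let $\D$ be the set of functions $\varphi$ on
$X$ which, for some $n$ and some $\varphi^{(n)}\in\U_n$, equal
$\varphi^{(n)}\circ f_n$ on $X_n$ and vanish off $X_n$. Such a representation
then holds for all larger $n$, with $\varphi^{(n+1)}=\varphi^{(n)}*C_{n+1}$. In
particular $\D$ contains the function defined by any Lipschitz $u:G\to[0,1]$
vanishing off some $F_m$. Hence every indicator is an $L^1(\mu)$-limit of
elements of $\D$. For $\varphi\in\D^k$ and $g\in G^k$ we set
\[
M(\varphi;g):=\int_X\prod_{i=1}^k\varphi_i(T_{g_i}x)\,d\mu(x).
\]

\section{Mixing rank-one actions}

We call a random $F$-packing $\Omega$ \emph{regular} if
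\begin{itemize}
\item[(R1)] $\Omega h$ has the same law as $\Omega$ for each $h\in G$;
\item[(R2)] there is a bounded set $K\supset FF^{-1}$, called a \emph{range} of
$\Omega$, such that $\Omega\cap F^{-1}A_1,\dots,\Omega\cap F^{-1}A_m$ are
independent whenever $A_1,\dots,A_m$ are finite and $KA_1,\dots,KA_m$ are
pairwise disjoint.
\end{itemize}
Note that $\Omega\cap F^{-1}A$ lists the tiles that meet $A$. The \emph{density}
of $\Omega$ is $\delta:=\PP(e\in F\Omega)$. The intensity measure of $\Omega$ is
locally finite and right-invariant, so it is a multiple of $\lambda$. Therefore
\begin{equation}\label{unif}
\PP(g\in A\Omega)=\delta\,\lambda(A)/\lambda(F)
\qquad\text{for all }g\in G\text{ and Borel }A\subset F.
\end{equation}
For a tuple $u=(u_1,\dots,u_k)$ of Borel functions $G\to[0,1]$ vanishing off $F$
and for $g\in G^k$, put
\[
M_\Omega(u;g):=\E\prod_{i=1}^k(u_i*\Omega)(g_i).
\]
By (R1), this does not change when all $g_i$ are multiplied on the right by the
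same element. Suppose that $\{1,\dots,k\}$ is partitioned into blocks $I$, and
that $Kg_i\cap Kg_{i'}=\emptyset$ whenever $i$ and $i'$ lie in different blocks.
Then (R2) gives
\begin{equation}\label{factor}
M_\Omega(u;g)=\prod_IM_\Omega(u_I;g_I),
\end{equation}
where $u_I$ and $g_I$ denote subtuples.

\begin{lemma}\label{pack}
For each box $F$ there are regular $F$-packings of density arbitrarily close
to~$1$.
\end{lemma}

\begin{proof}
Tile $G$ by translates of $F$ as in (B2). Let $Q=F\Lambda$ be the union of the
finitely many tiles $F\gamma$, $\gamma\in\Lambda$, that meet a large box $B_N$.
Let $\Pi$ be a Poisson process on $G\times[0,1]$ with Lebesgue intensity. A point
$(p,t)\in\Pi$ proposes the tiles $F\gamma p$, $\gamma\in\Lambda$, at time $t$.
Keep a tile if it meets no tile proposed at an earlier time. The times are almost
surely distinct, so the kept tiles form an $F$-packing $\Omega$. It satisfies
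(R1). Whether $c\in\Omega$ depends only on the part of $\Pi$ over $Q^{-1}Fc$, so
(R2) holds with $K=Q^{-1}FF^{-1}$.

The Mecke formula \cite[Theorem~4.1]{LP} states that
$\E\sum_{\xi\in\Pi}h(\xi,\Pi\setminus\{\xi\})=\int\E\,h(\xi,\Pi)\,d\xi$ for
measurable $h\ge0$. A point $(p,t)$ proposes a tile containing $e$ exactly when
$p\in Q^{-1}$. That tile is kept with probability $\exp(-tv)$, where
$v:=\lambda(Q^{-1}F)=\lambda(F^{-1}Q)$. Hence the density is
\[
\lambda(Q)\int_0^1\exp(-tv)\,dt=\frac{\lambda(Q)}{v}\,(1-\exp(-v)).
\]
Since $B_N\subset Q\subset F^{-1}Q\subset F^{-1}FF^{-1}B_N$, it tends to $1$ as
$N\to\infty$ by (B1) and (B3).
\end{proof}

The next lemma says that in a typical large sample, all correlations can be read
off from every central segment of length $N$.

\begin{lemma}\label{sample}
Let $n\ge1$ and $0<\epsilon<1/2$. Let $\Omega$ be a regular $F$-packing of density
$\delta>1-\epsilon$ and range $K$, and let $L$ correspond to $K$ in
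\textup{(B3)}. For every large $N$ there is a finite $F$-packing $C$ such that
$FC\subset B_{N+L}$, $\lambda(FC)>(1-2\epsilon)\lambda(B_{N+L})$ and
\begin{equation}\label{samp}
\bigg|\frac1N\sum_{j=1}^N\prod_{i=1}^k(u_i*C)(z^jg_i)-M_\Omega(u;g)\bigg|<\epsilon
\end{equation}
for all $k\le n$, all $g\in B_N^k$ and all $n$-Lipschitz
$u_1,\dots,u_k:G\to[0,1]$ vanishing off $F$.
\end{lemma}

\begin{proof}
Fix $k,u,g$ and put $Y_j:=\prod_i(u_i*\Omega)(z^jg_i)$. Since $z$ is central,
$\E Y_j=M_\Omega(u;g)$. Join $j\neq j'$ by an edge if $Kz^jg_i$ meets
$Kz^{j'}g_{i'}$ for some $i,i'$, that is, if $z^{j'-j}\in K^{-1}Kg_ig_{i'}^{-1}$.
Let $q$ be the number of powers of $z$ in $(K^{-1}K)^2$. A right translate of
$K^{-1}K$ contains at most $q$ powers of $z$, so all degrees are at most $n^2q$.
Hence the graph can be properly colored with $D:=n^2q+1$ colors. By (R2), the
variables $Y_j$ of one color are independent.

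Hoeffding's inequality \cite{Ho} states that a sum of at most $N$ independent
$[0,1]$-valued variables deviates from its mean by $s$ or more with probability
at most $2\exp(-2s^2/N)$. Apply it to each color with $s=\epsilon N/(2D)$. For
$Z(u,g):=\frac1N\sum_{j=1}^NY_j-M_\Omega(u;g)$ we obtain
\[
\PP(|Z(u,g)|\ge\epsilon/2)\le2D\exp(-\epsilon^2N/(2D^2)).
\]
If each $g_i$ is moved by at most $\eta$, and each $u_i$ by at most $\eta$ in the
uniform norm, then $Z(u,g)$ changes by at most $2n(n+1)\eta$. Fix $\eta$ making
this less than $\epsilon/2$. The functions in question have a finite $\eta$-net
by the Arzel\`a--Ascoli theorem, and $B_N$ has one of size $O(N^4)$. A union
bound over $O(N^{4n})$ tuples shows that, with probability tending to $1$, we
have $|Z(u,g)|<\epsilon$ for all $k,u,g$ at once.

By Markov's inequality,
$\lambda(B_N\setminus F\Omega)\le2(1-\delta)\lambda(B_N)$ with probability at
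least $1/2$. For large $N$, fix a realization $\omega$ with both properties and
put $C:=\{c\in\omega\mid Fc\subset B_{N+L}\}$. If $0\le j\le N$, then a tile
meeting $z^jB_N$ lies in $z^jFF^{-1}B_N\subset B_{N+L}$, so it is retained in
$C$. This gives \eqref{samp}. It also gives
$\lambda(FC)\ge(1-2(1-\delta))\lambda(B_N)$, which exceeds
$(1-2\epsilon)\lambda(B_{N+L})$ for large $N$.
\end{proof}

We now construct the action. Let $\epsilon_n:=4^{-n}$. We choose inductively
boxes $F_n$ and regular $F_n$-packings $\Omega_n$ of density greater than
$1-\epsilon_n$, starting from $F_1:=B_1$ and Lemma~\ref{pack}. Suppose that $F_n$
and $\Omega_n$ are given. Let $K_n$ be a range of $\Omega_n$, and write
$M_n:=M_{\Omega_n}$.

\smallskip
\emph{Sampling.} Apply Lemma~\ref{sample} to $n$, $\epsilon_n$ and $\Omega_n$,
with $N=N_n\ge n$ so large that
$\lambda(B_N)>(1-\epsilon_{n+1})\lambda(B_{N+2L})$. Put $C_{n+1}:=C$ and
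$F_{n+1}:=B_{N+L}$.

\smallskip
\emph{Packing.} By Lemma~\ref{pack} and \eqref{unif}, there is a regular
$B_{N+2L}$-packing $\Xi$ such that
\begin{equation}\label{core}
\PP(g\in B_N\Xi)>1-\epsilon_{n+1}\qquad\text{for all }g\in G.
\end{equation}

\emph{Shifting.} Give the points $c\in\Xi$ independent labels $j(c)$, uniformly
distributed on $\{1,\dots,N\}$, and put
\[
\Omega_{n+1}:=\{z^{-j(c)}c\mid c\in\Xi\}.
\]
By (B3),
\begin{equation}\label{sandwich}
B_Nc\subset F_{n+1}z^{-j(c)}c\subset B_{N+2L}c .
\end{equation}
The right inclusion shows that $\Omega_{n+1}$ is an $F_{n+1}$-packing. It also
shows that the tiles of $\Omega_{n+1}$ meeting a set are determined by the tiles
of $\Xi$ meeting that set and by their labels. So $\Omega_{n+1}$ is regular, with
the same range as $\Xi$. By the left inclusion and \eqref{core}, its density
exceeds $1-\epsilon_{n+1}$. The inductive step is complete.

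Condition \eqref{CF} holds because $\prod_n(1-2\epsilon_n)>0$. From now on $T$ is
the associated free rank-one action.

\begin{lemma}\label{compare}
For all $k\le n$, $u\in\U_n^k$ and $g\in G^k$,
\[
|M_{n+1}(u*C_{n+1};g)-M_n(u;g)|\le2n\epsilon_n,
\]
where $u*C_{n+1}:=(u_i*C_{n+1})_{i=1}^k$.
\end{lemma}

\begin{proof}
Condition on $\Xi$. By \eqref{core}, outside an event of probability at most
$n\epsilon_{n+1}$ we can write $g_i=x_ic_i$ with $x_i\in B_N$ and $c_i\in\Xi$ for
all $i$. Partition $\{1,\dots,k\}$ into blocks $I$ according to the value of
$c_i$. By \eqref{sandwich},
\[
((u_i*C_{n+1})*\Omega_{n+1})(g_i)=(u_i*C_{n+1})(z^{j(c_i)}x_i).
\]
Different blocks have independent labels. So the conditional expectation of the
product of these $k$ values is
\[
\prod_I\bigg(\frac1N\sum_{j=1}^N\prod_{i\in I}(u_i*C_{n+1})(z^jx_i)\bigg).
\]
By \eqref{samp}, this is within $n\epsilon_n$ of $\prod_IM_n(u_I;x_I)$, which
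equals $\prod_IM_n(u_I;g_I)$ by (R1). Finally, $K_ng_i\subset B_{N+2L}c_i$, and
these tiles of $\Xi$ are disjoint for different blocks. Thus the last product is
$M_n(u;g)$ by \eqref{factor}. Averaging over $\Xi$ gives a total error of at most
$n\epsilon_n+n\epsilon_{n+1}$.
\end{proof}

\begin{proposition}\label{uniform}
For each $\varphi\in\D^k$ we have $M_n(\varphi^{(n)};g)\to M(\varphi;g)$
uniformly in $g\in G^k$.
\end{proposition}

\begin{proof}
The sequence converges uniformly by Lemma~\ref{compare}, since
$\sum_nn\epsilon_n<\infty$. It remains to identify the limit for a fixed $g$. Put
\[
A_n:=\{f\in F_n\mid g_1f,\dots,g_kf\in F_n\},\qquad
w_n(f):=\prod_i\varphi_i^{(n)}(g_if).
\]
If $f_n(x)=f\in A_n$, then $\prod_i\varphi_i(T_{g_i}x)=w_n(f)$ by \eqref{tower}.
If $e=fc$ with $f\in A_n$ and $c\in\Omega_n$, then
$\prod_i(\varphi_i^{(n)}*\Omega_n)(g_i)=w_n(f)$ as well. By \eqref{folner} and
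\eqref{unif}, each of these two events has probability tending to $1$, and
conditionally on it $f$ is uniform on $A_n$. Hence both $M(\varphi;g)$ and
$M_n(\varphi^{(n)};g)$ differ by $o(1)$ from the mean of $w_n$ over $A_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\varphi\in\D^k$ and $\epsilon>0$. Choose $n$ so that the error in
Proposition~\ref{uniform} is less than $\epsilon$, both for $\varphi$ and for each
single function $\varphi_i$. If $g_ig_j^{-1}\notin K_n^{-1}K_n$ for all $i\ne j$,
then $M_n(\varphi^{(n)};g)=\prod_iM_n(\varphi_i^{(n)};g_i)$ by \eqref{factor}.
Since $M(\varphi_i;g_i)=\int\varphi_i\,d\mu$, it follows that
\[
\bigg|M(\varphi;g)-\prod_{i=1}^k\int\varphi_i\,d\mu\bigg|<(k+1)\epsilon .
\]
Approximating indicators in $L^1(\mu)$ by elements of $\D$, we conclude that $T$
is mixing of all orders.
\end{proof}

\section{The self-joinings of the action}

Let $R:=T_z$, a mixing transformation. Given elements $h_1,\dots,h_k\in G$ and a
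partition of $\{1,\dots,k\}$ into blocks $I$, take the product over the blocks of
the images of $\mu$ under $x\mapsto(T_{h_i}x)_{i\in I}$. We call such a measure
on $X^k$ a \emph{product of off-diagonals}. Approximating ergodic joinings by
off-diagonal measures is a classical method for rank-one maps
\cite{Ru,Ki,Ry1}. Here the approximation is immediate from \eqref{samp}.

\begin{proposition}\label{pood}
Every ergodic $k$-fold self-joining $\nu$ of $R$ is a product of off-diagonals.
\end{proposition}

\begin{proof}
Let $\D_0$ be a countable $L^1$-dense subset of $\D$. A self-joining is
determined by the integrals of $\varphi_1\otimes\dots\otimes\varphi_k$,
$\varphi\in\D_0^k$. For $\nu$-almost every $(x_1,\dots,x_k)$, the Birkhoff
averages of all these functions converge to their $\nu$-integrals. Moreover
$\mu(f_{n+1}^{-1}(B_{N_n}))\to1$. So we can fix such a point for which
\[
g^{(n)}:=(f_{n+1}(x_1),\dots,f_{n+1}(x_k))\in B_{N_n}^k
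\]
for infinitely many $n$. All limits below are taken along these $n$.

By \eqref{tower}, $\varphi_i(R^jx_i)=(\varphi_i^{(n)}*C_{n+1})(z^jg_i^{(n)})$ for
$1\le j\le N_n$ and large $n$. Hence \eqref{samp} and Proposition~\ref{uniform}
give
\[
\int\varphi_1\otimes\dots\otimes\varphi_k\,d\nu
=\lim_nM_n(\varphi^{(n)};g^{(n)})=\lim_nM(\varphi;g^{(n)}).
\]
Pass to a subsequence along which each $g_i^{(n)}(g_j^{(n)})^{-1}$ either
converges or tends to infinity. Convergence defines an equivalence relation on
the indices. Choose an index $r$ in each class $I$, and put
$h_i:=\lim_ng_i^{(n)}(g_r^{(n)})^{-1}$ for $i\in I$. By the continuity of $T$ on
$L^1(\mu)$, we may replace $g_i^{(n)}$ with $h_ig_r^{(n)}$ in the last limit.
Since $T$ is mixing of all orders, that limit is then
$\prod_I\int\prod_{i\in I}\varphi_i\circ T_{h_i}\,d\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\mu_h$ be the image of $\mu$ under $x\mapsto(x,T_hx)$.

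(ii) By Proposition~\ref{pood}, the ergodic 2-fold self-joinings of $R$ are
$\mu\times\mu$ and the measures $\mu_h$, $h\in G$. The graph measure of an
element of $C(R)$ is ergodic, so $C(R)=\{T_g\mid g\in G\}$. Now let $\nu$ be a
pairwise independent self-joining of $R$. Since $\mu\times\mu$ is ergodic, almost
every ergodic component of $\nu$ is a pairwise independent self-joining. Such a
product of off-diagonals has only one-element blocks, so $\nu=\mu^k$.

Self-joinings of the central flow and of $T$ are self-joinings of $R$. Hence in
(i) and (iii) only ergodic 2-fold self-joinings and centralizers remain to be
considered.

(i) Let $\nu$ be an ergodic 2-fold self-joining of the flow. Its
$R\times R$-ergodic components are among $\mu\times\mu$ and the $\mu_h$, and all
of these are invariant under the flow. By ergodicity, $\nu$ is one of them. The
centralizer of the flow contains every $T_g$ and is contained in $C(R)$.

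(iii) We argue as in \cite[Theorem~4.3]{Da2}. Let $\nu$ be an ergodic 2-fold
self-joining of $T$, and let
\[
\nu=\theta\,\mu\times\mu+\int_G\mu_h\,d\kappa(h)
\]
be its $R\times R$-ergodic decomposition. The measures $\mu_h$ are distinct
because $T$ is free, so the finite measure $\kappa$ is uniquely determined. Since
$T_g\times T_g$ sends $\mu_h$ to $\mu_{ghg^{-1}}$, the measure $\kappa$ is
invariant under conjugation. Conjugation by $(1,0,0)$ adds $t_2$ to the last
coordinate of $(t_1,t_2,t_3)$, and conjugation by $(0,1,0)$ subtracts $t_1$ from
it. By Poincar\'e recurrence, $\kappa$ is carried by the center. Thus almost all
components are invariant under $T\times T$, and $\nu$ is $\mu\times\mu$ or some
$\mu_{c(t)}$. Applying this to graph measures gives
$C(T)=\{T_{c(t)}\mid t\in\R\}$.
\end{proof}

\section{Concluding remarks and open problems}

(1) Theorems~\ref{A} and~\ref{B} hold for every non-trivial connected, simply
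connected nilpotent Lie group $G$, with $c(t)$ a central one-parameter subgroup.
For these two theorems, this answers question~(4) of \cite[Section~8]{Da2}.

Indeed, in suitable exponential coordinates \cite[Section~1.2]{CG} we have
$G=\R^m$, Lebesgue measure is invariant under translations and inversion, the
last axis $c(t)$ is central, and
\[
(st)_i=s_i+t_i+P_i(s_1,\dots,s_{i-1},t_1,\dots,t_{i-1})
\]
with polynomials $P_i$. Choose integers $2\le w_1\le\dots\le w_m$ such that
$w_i>w_{i-1}\deg P_i$ for $i>1$, and put $B_N:=\prod_i[-N^{w_i},N^{w_i})$. Then
(B1) becomes $\lambda(B_N)=2^mN^{w_1+\dots+w_m}$, and (B2) holds with
$\Gamma=\prod_i2N^{w_i}\Z$ for the same reason as before. Left multiplication by
an element of $z^jK$, $|j|\le N$, changes the $i$-th coordinate of a point of
$B_N$ by $O(N^{w_i-1})$, which gives (B3).

The proofs are then unchanged, except for the exponent in the size of the nets
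and the recurrence argument in Theorem~\ref{B}(iii). For the latter, note that
$g^lhg^{-l}$ is polynomial in $l$, so it is constant or tends to infinity. Hence
$\kappa$-almost every $h$ commutes with a countable dense set of elements $g$,
and is central.

\smallskip
(2) The argument uses F{\o}lner sets that tile, and central segments whose length
is large compared with the logarithm of the volume of the tile. We do not know
how to remove these requirements, so the Problem for general amenable groups is
not settled here.

\smallskip
(3) The sets $C_n$ are found by a random choice. The question in \cite{Da2} about
explicit examples is therefore not answered by this construction.

\end{document}
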